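\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rd}{\operatorname{rd}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title{Further Lower Bounds for the Least Prime in Chebotarev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add an unbounded second term to Fiori's lower bound for the least prime splitting completely in a Galois number field. For Hilbert class fields of imaginary quadratic fields this term is sharp, outside a power-saving set of exceptions. We also give a lower bound in every range of the root discriminant. For each $\varepsilon>0$, the class field tower of almost every imaginary quadratic field contains infinitely many Galois fields whose least split prime exceeds $(\log D)^{2-\varepsilon}$. The exponent $2$ in Bach's bound for generators of the class group is shown to be optimal.
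\end{abstract}
\maketitle

\section{Introduction}

Our aim is to strengthen the lower bound of Fiori \cite{Fi} for the least completely split prime. For a number field $L$, let $D_L$ be the absolute value of its discriminant, $\rd(L)=D_L^{1/[L:\Q]}$ its root discriminant, and $p(L)$ the least prime which splits completely in $L$. We write $\log_j$ for the $j$-fold iterated logarithm. Throughout, $-d$ is a negative fundamental discriminant and $H_d$ is the Hilbert class field of $\Q(\sqrt{-d})$.

\begin{thm}\label{thm:1}
Infinitely many number fields $L$, Galois over $\Q$, satisfy
\[ p(L)\ge\left(\frac{3e^{\gamma}}{2\pi}\right)^2\left(\frac{\log D_L\,(\log_3D_L+\log_4D_L-1.02)}{\log_2D_L}\right)^2. \]
More precisely, for large $D_L$ define $\kappa(L)$ by
\[ \sqrt{p(L)}=\frac{3e^{\gamma}}{2\pi}\,\frac{\log D_L}{\log_2D_L}\,\bigl(\log_3D_L+\log_4D_L+\kappa(L)\bigr). \]
\begin{enumerate}
\item[(a)] Fix $0<\lambda<1/8$. As $x\to\infty$, at least $x^{1-\lambda-o(1)}$ values of $d\in(x,2x]$ satisfy
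\[ \kappa(H_d)\ge\log(2\lambda/\log2)-o(1). \]
\item[(b)] There is an absolute constant $C$ such that $\kappa(H_d)\le C$ for all but $O(x^{199/200})$ values of $d\le x$.
\end{enumerate}
\end{thm}

These fields, like those of \cite{Fi}, have root discriminant $(\log D_L)^{1+o(1)}$. The next two results show that such growth is not needed for a large least prime.

\begin{thm}\label{thm:2}
There is an absolute constant $C$ with the following property. For all $T\ge C$ and $\delta\ge C$ there is a number field $L$, Galois over $\Q$, with $\log D_L\le T$ and $\rd(L)\le\delta$, such that
\begin{equation}\label{eq:main2}
p(L)\ge C^{-1}\,T^{-C/\log\delta}\left(\frac{T\log_2T}{\log T}\right)^2.
\end{equation}
Moreover, the ideals whose norm is less than the right side of \eqref{eq:main2} do not generate the class group of $L$.
\end{thm}

Taking $\delta=T^{\varepsilon}$ gives the order of magnitude of Fiori's bound. Letting $\delta$ tend to infinity arbitrarily slowly still gives $p(L)\ge T^{2-o(1)}$. One can even remain unramified over a single quadratic field.

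\begin{thm}\label{thm:3}
Let $\varepsilon>0$. For every imaginary quadratic field $k$ outside a set of density zero, the Hilbert class field tower of $k$ contains an infinite chain of fields $L$, Galois over $\Q$, with
\[ p(L)>(\log D_L)^{2-\varepsilon}. \]
This holds for $k=\Q(\sqrt{-md})$ whenever $m$ is a product of seven distinct primes congruent to $1$ modulo $4$, $(d,m)=1$, and $d$ is large in terms of $m$ and $\varepsilon$.
\end{thm}

None of these results assumes the Generalized Riemann Hypothesis (GRH). Theorem \ref{thm:1} uses the zero-free half-plane recently established by OpenAI \cite{OAI}, quoted below as Theorem \ref{thm:qrh}. Theorems \ref{thm:2} and \ref{thm:3} use only classical results. All three bear on the following question.

\begin{problem*}
How large can $p(L)$ be in terms of $D_L$, as $L$ ranges over Galois extensions of $\Q$? How does the answer change when $\rd(L)$ is restricted?
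\end{problem*}

The earlier work closest to ours is as follows.
\begin{itemize}
\item Under GRH, Lagarias and Odlyzko \cite{LO} obtained $p(L)\le(\log D_L)^{2+o(1)}$, and Bach and Sorenson \cite{BS} obtained $p(L)\le(1+o(1))(\log D_L)^2$. For unconditional upper bounds see \cite{LMO} and the recent \cite{FSW}.
\item Under GRH, Bach \cite{Ba} showed that ideals of norm at most $12(\log D_L)^2$ generate the class group; see \cite{GM} for better constants. By Theorem \ref{thm:2}, the exponent $2$ cannot be lowered in a bound valid for all degrees.
\item Fiori \cite{Fi} used the fields $H_d$ to prove the first assertion of Theorem \ref{thm:1} with $(1+o(1))\log_3D_L$ in place of $\log_3D_L+\log_4D_L-1.02$. He suggested that \cite{GS} might refine this. See also Sardari \cite{Sa}.
\item Granville and Soundararajan \cite[Theorem 4]{GS} and Dong, Yang, Zhao and Zhou \cite[Theorem 1.16]{DYZZ} found unconditional small values of quadratic $L$-functions at $1$. Inserted into Fiori's argument, these give $\log_3D_L+\log_5D_L+O(1)$.
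\item Under GRH, the values in \cite[Theorem 5a]{GS} and \cite[Theorem 1.17]{DYZZ} give the term $\log_4D_L$, with a better constant than $-1.02$. Our proof of Theorem \ref{thm:1}(a) is the argument of Montgomery \cite{Mo} and \cite{GS}, with Theorem \ref{thm:qrh} replacing GRH.
\end{itemize}

We do not decide whether $p(L)\gg(\log D_L)^2$ holds for infinitely many Galois fields, and the leading constant in Theorem \ref{thm:1} is still Fiori's. Parts (a) and (b), with $\lambda$ small, show that both terms are correct for the fields $H_d$ once a power-saving set is discarded. A further unbounded gain in the bracket must come from that sparse set or from other fields.

\begin{rmk*}
The fields in Theorems \ref{thm:2} and \ref{thm:3} come from Hilbert class fields of $F(\sqrt{-d})$, where $F$ runs through a totally real class field tower. Passing from such a tower to CM fields is a known device, used for instance in the disproof of the unit distance conjecture (see \cite{Al}). We have not seen it applied to the present problem.
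\end{rmk*}

\section{Proofs}

The letter $\ell$ denotes a prime, and $\chi_d$ is the Kronecker symbol $\left(\frac{-d}{\cdot}\right)$. We write $h_E$, $R_E$ and $w_E$ for the class number, regulator and number of roots of unity of a number field $E$. We begin with two algebraic lemmas. For $F=\Q$, the bound on $p(H)$ in the first is the one used in \cite{Fi}.

\begin{lemma}\label{lem:gap}
Let $F$ be totally real and Galois over $\Q$, of degree $g\ge1$, and suppose $(d,D_F)=1$. Let $H$ be the Hilbert class field of $K=F(\sqrt{-d})$. Then $H$ is Galois over $\Q$, and
\[ D_K=D_F^2d^g,\qquad \log D_H=h_K\log D_K. \]
If a nonzero integral ideal of $H$ has norm less than $(d/4)^g$, then its norm is a perfect square. In particular $p(H)\ge(d/4)^g$.
\end{lemma}
\begin{proof}
Since $K$ is Galois over $\Q$, so is $H$. The discriminants of $F$ and $\Q(\sqrt{-d})$ are coprime, so $D_K=D_F^2d^g$ and $\mathcal O_K=\mathcal O_F+\mathcal O_F\omega$ with $\omega=(d+\sqrt{-d})/2$. The formula for $D_H$ holds because $H/K$ is unramified of degree $h_K$.

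Let $\mathfrak A$ be a nonzero integral ideal of $H$. By class field theory $N_{H/K}\mathfrak A$ is principal, say generated by $\alpha=a+b\omega$ with $a,b\in\mathcal O_F$. Then $N\mathfrak A=N_{K/\Q}(\alpha)$. If $b=0$ this is $N_{F/\Q}(a)^2$. Otherwise, taking imaginary parts at each of the $g$ complex places gives
\[ N_{K/\Q}(\alpha)\ge N_{F/\Q}(b)^2(d/4)^g\ge(d/4)^g. \]
Finally, a completely split prime is the norm of an ideal and is not a square.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $H$ be a number field in which $61$ and $73$ are unramified. Suppose that every prime ideal of $H$ of norm less than $X$ has square norm. Then the class group of $L=H(\sqrt{61\cdot73})$ is not generated by ideals of norm less than $X$.
\end{lemma}
\begin{proof}
Put $M=H(\sqrt{61},\sqrt{73})$. The ramification hypothesis gives $[M:H]=4$, so $M/L$ is quadratic. It is generated by a root of either $t^2-t-15$ or $t^2-t-18$. These have the coprime positive discriminants $61$ and $73$, so $M/L$ is unramified at every place.

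Let $\mathfrak P$ be a prime of $L$ above $\ell$ with norm less than $X$. Its residue field contains $\mathbb F_{\ell^2}$. Both polynomials therefore split over the residue field, and at least one has distinct roots there. Hence $\mathfrak P$ splits in $M$. So all ideals of norm less than $X$ lie in the kernel of the surjective Artin map from the class group of $L$ to $\operatorname{Gal}(M/L)$.
\end{proof}

\begin{rmk}
Lemma \ref{lem:gap} reduces the lower bounds to making $h_K$ small compared with $d^{g/2}$. For Theorem \ref{thm:1} we take $g=1$ and choose $d$ carefully. For Theorems \ref{thm:2} and \ref{thm:3} we let $g$ grow with $\rd(F)$ fixed. This costs a factor $e^{O(g)}$, which is a small power of $d^{g/2}$ when $d$ is large.
\end{rmk}

The analytic input for Theorem \ref{thm:1} is the following.

\begin{thm}[\cite{OAI}]\label{thm:qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\operatorname{Re}s>7/8$.
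\end{thm}

For large $x$ put $y=(\log x)^{24}$. We record some standard consequences of Theorem \ref{thm:qrh}.

\begin{lemma}\label{lem:std}
Let $\chi$ be a non-principal character modulo $q$.
\begin{enumerate}
\item[(i)] We have $\sum_{\ell\le x}\log\ell=x+O(x^{7/8}\log^2x)$ and $\sum_{\ell\le x}\chi(\ell)\log\ell\ll x^{7/8}\log^2(qx)$.
\item[(ii)] If $q\le2x$, then $L(1,\chi)=(1+O(1/\log x))\prod_{\ell\le y}(1-\chi(\ell)/\ell)^{-1}$.
\item[(iii)] If $\log q\le(\log x)^{4/3}$, then $\sum_{n\le x}\chi(n)\ll x^{19/20}$ and
\[ \sum_{n\le x}\frac{\mu(n)\chi(n)}{\varphi(n)}=\prod_\ell\Bigl(1-\frac{\chi(\ell)}{\ell-1}\Bigr)+O(x^{-1/20}). \]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the explicit formula \cite[Chapters 17--20]{Da}. Partial summation then gives $\sum_{\ell>y}\chi(\ell)/\ell\ll y^{-1/8}\log^2(qy)$, and (ii) follows.

The Borel--Carath\'eodory and three circles theorems, applied as in \cite[Theorem 14.2]{Ti}, give
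\[ \log L(\sigma+it,\chi)\ll\bigl(\log(q(|t|+2))\bigr)^{2/3}\qquad(\sigma\ge15/16). \]
So in (iii) we have $|L(\sigma+it,\chi)|^{\pm1}\le x^{o(1)}$ for $\sigma\ge15/16$ and $|t|\le x$. The two sums have Dirichlet series $L(s,\chi)$ and $G(s)/L(s+1,\chi)$, where $G$ is an Euler product which is absolutely convergent and uniformly bounded for $\operatorname{Re}s\ge-1/16$. Apply Perron's formula at height $x$, and move the contours to $\operatorname{Re}s=15/16$ and $\operatorname{Re}s=-1/16$ respectively.
\end{proof}

Put $\tau_d=\zeta(2)e^{-\gamma}/L(1,\chi_d)$. This normalization is suited to Mertens' formula, in the form
\begin{equation}\label{eq:mertens}
\zeta(2)e^{-\gamma}\prod_{\ell\le z}\Bigl(1+\frac1\ell\Bigr)=\log z+o(1),
\end{equation}
which follows from the prime number theorem.

\begin{lemma}\label{lem:disc}
Let $D=D_{H_d}$. As $d\to\infty$,
\[ \frac{\sqrt d}{2}=\frac{3e^\gamma}{2\pi}\frac{\log D}{\log_2D}\,(\tau_d+o(1)),\qquad \log_3D+\log_4D=\log_2d+\log_3d-\log2+o(1). \]
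\end{lemma}
\begin{proof}
Lemma \ref{lem:gap} and the class number formula give $\log D=\pi^{-1}L(1,\chi_d)\sqrt d\log d$. By Lemma \ref{lem:std}(ii), $\tau_d^{\pm1}\ll\log_2d$. Hence $\log_2D=\frac12\log d+O(\log_2d)$, and both formulas follow on substitution.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $0<\lambda<1/8$. At least $x^{1-\lambda-o(1)}$ primes $d\equiv3\pmod8$ in $(x,2x]$ satisfy
\[ \tau_d=\log_2x+\log_3x+\log(\lambda/\log2)+o(1). \]
\end{lemma}
\begin{proof}
Let $z=(\lambda/\log2)\log x\log_2x$, so that $W=2^{-\pi(z)-1}x=x^{1-\lambda+o(1)}$. Let $\mathcal P$ be the set of primes $d\equiv3\pmod8$ in $(x,2x]$ with $\chi_d(\ell)=-1$ for all odd $\ell\le z$. For these $d$ we also have $\chi_d(2)=-1$. On the primes in $(x,2x]$, the indicator function of $\mathcal P$ is
\[ \frac14\sum_{\psi\bmod8}\psi(3d)\prod_{2<\ell\le z}\frac12\Bigl(1-\Bigl(\frac{-d}{\ell}\Bigr)\Bigr). \]
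This is a combination of characters whose coefficients have absolute values summing to $1$. The principal character has coefficient $W/x$. Let $r$ be $1$ or a product of two distinct primes in $(z,y]$. Lemma \ref{lem:std}(i), applied to moduli with $\log q\ll\log x\log_2x$, gives
\[ \sum_{d\in\mathcal P}\chi_d(r)\log d=\mathbf 1_{r=1}W+O(x^{7/8}\log^3x). \]
Put $U_d=\sum_{z<\ell\le y}\chi_d(\ell)/\ell$. Since $\sum_{z<\ell\le y}1/\ell\ll1$ and $\lambda<1/8$, expanding the square gives $\sum_{d\in\mathcal P}U_d^2\log d\ll W/z$. Therefore $U_d\ll z^{-1/2}$ for $\gg W/\log x$ elements of $\mathcal P$. For these, Lemma \ref{lem:std}(ii) and \eqref{eq:mertens} give $\tau_d=\log z+o(1)$.
\end{proof}

The upper bound needs two more lemmas. The first is a moment argument in the style of \cite[Proposition 2.2]{GS}. Set $\eta_d=2$ if $d\equiv7\pmod8$, and $\eta_d=1$ otherwise.

\begin{lemma}\label{lem:large}
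All but $O(x^{199/200})$ values of $d\in(x,2x]$ satisfy $\eta_d\tau_d\le\log_2x+\log_3x+O(1)$.
\end{lemma}
\begin{proof}
Let $z=\log x\log_2x$. For $j\ge1$ let $I_j$ be the set of primes $\ell\le y$ in $(2^jz,2^{j+1}z]$. This is empty unless $j\ll\log_2x$. By Chebyshev's estimate there is an absolute constant $A$ with
\[ \sum_{\ell\in I_j}\frac1\ell\le\frac A{\log z},\qquad \sum_{\ell\in I_j}\frac1{\ell^2}\le\frac{A^2}{2^j\log x\,\log^2z}. \]
For any integer $n$ put $V_j(n)=A^{-1}\log z\sum_{\ell\in I_j}\left(\frac{-n}{\ell}\right)\ell^{-1}$, and let $k=\lfloor\log x/(20j)\rfloor$. Expand $V_j(n)^{2k}$ and sum over $n\le2x$. If a product of $2k$ primes is a square, its factors can be paired off, and there are at most $k^k$ pairings. Every other product gives a non-principal character of modulus at most $y^{2k}$, to which Lemma \ref{lem:std}(iii) applies. Thus
\[ \frac1{2x}\sum_{n\le2x}V_j(n)^{2k}\le\Bigl(\frac{k}{2^j\log x}\Bigr)^k+O(x^{-1/20})\le2^{-jk}+O(x^{-1/20}). \]
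Since $2^{jk/2}=x^{(\log2)/40+o(1)}$, the proportion of $n$ with $|V_j(n)|>2^{-j/4}$ is
\[ \ll2^{-jk/2}+2^{jk/2}x^{-1/20}\ll x^{-1/100}. \]
Summing over $j$, we find that $\sum_{2z<\ell\le y}\chi_d(\ell)/\ell\ll1/\log z$ outside a set of the stated size.

For $\ell\le2z$ the Euler factor of $L(1,\chi_d)$ is at least $(1+1/\ell)^{-1}$. When $d\equiv7\pmod8$, the factor at $2$ is three times this. Lemma \ref{lem:std}(ii) and \eqref{eq:mertens} now give $\eta_d\tau_d\le\log z+O(1)$.
\end{proof}

The second follows the method of Davenport and Heilbronn \cite{DH}; compare \cite{BZ}.

\begin{lemma}\label{lem:primes}
Let $b\in\{0,1\}$, and consider the integers $a\in(X,2X]$, required to be odd if $b=1$. For all but $O(X^{199/200})$ of them, $f(n)=n^2+bn+a$ is prime for some $1\le n\le\sqrt X/\log X$.
\end{lemma}
\begin{proof}
Put $N=\lfloor\sqrt X/\log X\rfloor$, $Q=X^{1/100}$, $e(t)=e^{2\pi it}$, and
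\[ S(\alpha)=\sum_{\ell\le3X}e(\ell\alpha)\log\ell,\qquad W(\alpha)=\sum_{n\le N}e(-(n^2+bn)\alpha). \]
It suffices to show that $\int_0^1S(\alpha)W(\alpha)e(-a\alpha)\,d\alpha\ne0$. The major arcs are the disjoint intervals $|\alpha-r/q|\le Q/X$ modulo $1$, with $q\le Q$ and $(r,q)=1$.

Any other $\alpha$ satisfies $|\alpha-r/q|\le q^{-2}$ for a reduced fraction with $Q<q\le X/Q$. Weyl's inequality then gives $|W(\alpha)|^2\ll(N^2/q+N+q)\log X\ll XQ^{-1}\log X$. Let $E(a)$ be the contribution of these $\alpha$. By Bessel's inequality, $\sum_a|E(a)|^2\ll X^2Q^{-1}\log^2X$. Hence $|E(a)|\le\sqrt X/\log^3X$ for all but $O(X^{199/200})$ values of $a$.

On the major arcs, Lemma \ref{lem:std}(i) and partial summation give
\[ S(r/q+\beta)=\frac{\mu(q)}{\varphi(q)}I(\beta)+O(Q^2X^{7/8}\log^2X),\qquad I(\beta)=\sum_{1\le j\le3X}e(j\beta). \]
The arcs have total length $O(Q^3/X)$, so the error term contributes $O(N/Q)$. For integers $k\in[X,5X/2]$, summing the geometric series and integrating the tails by parts gives
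\[ \int_{|\beta|\le Q/X}I(\beta)e(-k\beta)\,d\beta=1+O(1/Q). \]
With $c_q$ denoting the Ramanujan sum, the major arcs therefore contribute
\[ \sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}\sum_{n\le N}c_q(f(n))\bigl(1+O(1/Q)\bigr)+O(N/Q). \]
For squarefree $q\le Q$ we have $\sum_{n\le N}|c_q(f(n))|\le\sum_{n\le N}(q,f(n))\ll3^{\omega(q)}N$. So the inner error terms total $O(NQ^{-1}\log^3X)$.

The mean of $c_q(f(n))$ over a period is multiplicative in $q$. For $q=\ell$ it is one less than the number of roots of $f$ modulo $\ell$. This equals $\chi(\ell)$, where $\chi=\bigl(\frac{b^2-4a}{\cdot}\bigr)$ is a non-principal character of modulus at most $8X$. Incomplete periods cost $O(Q^2)$ in all. By Lemma \ref{lem:std}(iii), the major arcs contribute
\[ N\mathfrak S+O(NQ^{-1/20}),\qquad \mathfrak S=\prod_\ell\Bigl(1-\frac{\chi(\ell)}{\ell-1}\Bigr). \]
Our hypothesis on $a$ ensures that $\chi(2)\ne1$, so $\mathfrak S\gg1/L(1,\chi)\gg1/\log X$. Thus $N\mathfrak S\gg\sqrt X/\log^2X$, which dominates all the errors.
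\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Lemma \ref{lem:gap} gives $\sqrt{p(H_d)}\ge\sqrt d/2$. So by Lemma \ref{lem:disc},
\[ \kappa(H_d)\ge\tau_d-\log_2d-\log_3d+\log2+o(1). \]
Lemma \ref{lem:small} now gives (a). Since $\log(4\log2)=1.0197\ldots$, taking $\lambda$ close to $1/8$ gives the first assertion of the theorem.

For (b), let $d\in(x,2x]$, and choose
\[ (b,a)=\begin{cases}(1,(d+1)/4)&\text{if }d\equiv3\pmod8,\\ (0,d/4)&\text{if }4\mid d,\\ (0,d)&\text{if }d\equiv7\pmod8.\end{cases} \]
In each case $n^2+bn+a$ is the norm of an integer of $\Q(\sqrt{-d})$. By Lemma \ref{lem:primes}, for all but $O(x^{199/200})$ values of $d$ it takes a prime value $p$ with $a<p\le a(1+O(1/\log^2x))$. Either $3<d/p<4$ or $p>d$, so $p\nmid d$. Hence $p$ is a product of two distinct principal primes, and it splits completely in $H_d$. This shows that
\[ \sqrt{p(H_d)}\le\eta_d\frac{\sqrt d}2\bigl(1+O(1/\log^2x)\bigr). \]
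Lemmas \ref{lem:disc} and \ref{lem:large} then give $\kappa(H_d)\le O(1)$, after discarding a further $O(x^{199/200})$ values. Summing over dyadic intervals proves (b).
\end{proof}

We turn to fields of small root discriminant. Theorem \ref{thm:qrh} is not used from here on.

\begin{lemma}\label{lem:tower}
Let $m$ be a product of seven distinct primes congruent to $1$ modulo $4$. There is a chain $\Q(\sqrt m)=F_1\subset F_2\subset\cdots$ of totally real fields, Galois over $\Q$, with $[F_j:\Q]=2^j$ and $\rd(F_j)=\sqrt m$.
\end{lemma}
\begin{proof}
The square roots of the seven primes generate a totally real unramified extension of $F_1$. So the class group of $F_1$ has $2$-rank at least $6$. By the Golod--Shafarevich theorem \cite{Ro}, a real quadratic field has an infinite $2$-class field tower when this rank is at least $2+2\sqrt3$. The tower is totally real and is Galois over $\Q$, with a pro-$2$ Galois group $\Gamma$. Chief factors of finite $2$-groups have order $2$. Hence every open normal subgroup of $\Gamma$ contains another with index $2$, and we construct the $F_j$ inductively.
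\end{proof}

For a number field $E$ of signature $(r_1,r_2)$ put
\[ \xi_E(s)=s(s-1)D_E^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl((2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_E(s). \]
The next lemma is well known; compare \cite{St}.

\begin{lemma}\label{lem:xi}
The function $\xi_E$ is increasing on $[1,\infty)$, and $\xi_E(1)\ge h_E/50$. If $K/F$ is a quadratic extension, then $\xi_K/\xi_F$ is also increasing on $[1,\infty)$.
\end{lemma}
\begin{proof}
The quotient $\xi_K/\xi_F$ is the completed $L$-function of a non-trivial Hecke character. So each function $f$ in question is entire of order one, satisfies $f(s)=f(1-s)$, is positive on $[1,\infty)$, and has all its zeros in $0<\operatorname{Re}s<1$. The Hadamard product gives $f'(\sigma)/f(\sigma)=\sum_\rho\operatorname{Re}(\sigma-\rho)^{-1}>0$ for $\sigma\ge1$. Finally $\xi_E(1)=2^{r_1}h_ER_E/w_E$, and $R_E/w_E\ge1/50$ by Zimmert's bound \cite{Zi}.
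\end{proof}

The point of the following estimate is its uniformity in both $g$ and $x$.

\begin{lemma}\label{lem:h}
Let $m=5\cdot13\cdot17\cdot29\cdot37\cdot41\cdot53$. There are absolute constants $C_0$ and $x_0$ with the following property. Let $F$ be one of the fields of Lemma \ref{lem:tower}, of degree $g$, and let $x\ge x_0$. Then there is a $d\in(x,2x]$, with no prime factor up to $73$, such that $K=F(\sqrt{-d})$ satisfies
\[ h_K\le\frac{C_0^g\,x^{g/2}}{\log_2x}. \]
\end{lemma}
\begin{proof}
Put $z=\frac1{10}\log x$ and $M=4\prod_{\ell\le z}\ell$. We may assume $z\ge73$ and $M\le x^{1/5}$. Choose a reduced class modulo $M$ on which $d\equiv3\pmod8$ and $\chi_d(\ell)=-1$ for all $\ell\le z$. Let $\mathcal D$ be the set of squarefree $d\in(x,2x]$ in this class.

For $d\in\mathcal D$ we have $\zeta_K(s)=\zeta_F(s)L(s,\chi)$, where $\chi(\mathfrak p)=\chi_d(N\mathfrak p)$. Put $\sigma=1+1/\log x$. Since $D_F=m^{g/2}$, we have $\xi_F(1)\le\xi_F(2)\le e^{O(g)}$. So Lemma \ref{lem:xi} gives
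\begin{equation}\label{eq:hL}
h_K\le50\,\xi_K(1)\le50\,\xi_F(1)\frac{\xi_K(\sigma)}{\xi_F(\sigma)}\le e^{O(g)}x^{g/2}L(\sigma,\chi).
\end{equation}
Let $a(\ell)\le g$ be the number of primes of $F$ of norm $\ell$. We will use the elementary bound $\sum_{\ell>v}\ell^{-1-1/\log v}\ll1$ for $v\ge2$. With $v=x$, and Mertens' estimate on $(x^{1/10},x]$, it gives
\[ \log L(\sigma,\chi)=-\sum_{\ell\le z}\frac{a(\ell)}{\ell^\sigma}+\sum_{z<\ell\le x^{1/10}}\frac{a(\ell)\chi_d(\ell)}{\ell^\sigma}+O(g). \]

Each reduced class modulo $q$ contains $xq^{-1}\prod_{\ell\nmid q}(1-\ell^{-2})+O(\sqrt x)$ squarefree integers in $(x,2x]$. Taking $q=M$ gives $|\mathcal D|\gg x/M$. Taking $q=M\ell$ gives $\sum_{d\in\mathcal D}\chi_d(\ell)\ll\ell\sqrt x$ for $\ell>z$. Thus the second sum above has mean $O(gx^{1/10}M/\sqrt x)=O(g)$ over $\mathcal D$. Choose $d$ for which it is at most its mean.

For the first sum, put $s=1+1/\log z\ge\sigma$. Then
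\[ \sum_{\ell\le z}\frac{a(\ell)}{\ell^\sigma}\ge\sum_{\ell\le z}\frac{a(\ell)}{\ell^s}=\log\zeta_F(s)+O(g). \]
Lemma \ref{lem:xi} gives $\xi_F(s)\ge1/50$, whence $\zeta_F(s)\ge e^{-O(g)}\log z$. Therefore $L(\sigma,\chi)\le e^{O(g)}/\log z$, and the lemma follows from \eqref{eq:hL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $m$, $C_0$ and $x_0$ from Lemma \ref{lem:h}, and note that $61\cdot73=4453$. Put
\[ A=\max\bigl(8C_0,\sqrt{8906\,m}\bigr),\qquad S=\frac{T\log_2T}{\log T}. \]
Let $g\ge2$ be the least power of $2$ with $S^{1/g}\le\delta$, and let $x=S^{2/g}/A^2$. By minimality, either $g=2$ or $S^{2/g}>\delta$. Hence
\[ g\le2+\frac{2\log T}{\log\delta},\qquad x\ge\frac{\min(S,\delta)}{A^2}\ge\max(x_0,A^2), \]
provided that $C$ is large enough.

Take $F$ of degree $g$ and $d$ as in Lemma \ref{lem:h}. Let $H$ be the Hilbert class field of $K=F(\sqrt{-d})$, and let $L=H(\sqrt{4453})$. This field is Galois over $\Q$, of degree $4gh_K$. Since $D_H$ is coprime to $4453$,
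\[ \rd(L)=\sqrt{4453\,md}\le A\sqrt x=S^{1/g}\le\delta. \]
As $A\sqrt x\le x$, we also get $\log D_L\le4gh_K\log x$.

Now $g\log x\le2\log T$. Also $\log T\le2\log S=g\log(A^2x)\le2g\log x$, which implies $\log_2T\le2g\log_2x$. Lemma \ref{lem:h} therefore gives
\[ \log D_L\le8\log T\cdot\Bigl(\frac{C_0}A\Bigr)^gS\cdot\frac{2g}{\log_2T}\le16g\,8^{-g}\,T\le T. \]
By Lemmas \ref{lem:gap} and \ref{lem:gen}, we have $p(L)\ge p(H)\ge(d/4)^g$, and ideals of norm less than $(d/4)^g$ do not generate the class group of $L$. Finally,
\[ (d/4)^g\ge S^2(2A)^{-2g}\ge(2A)^{-4}\,T^{-4\log(2A)/\log\delta}\,S^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $k=\Q(\sqrt{-md})$ be as in the statement, with $d>4$. Let $F_j$ be as in Lemma \ref{lem:tower}, let $g=2^j$, and let $L_j$ be the Hilbert class field of $K_j=F_j(\sqrt{-d})$. The $L_j$ form a chain of solvable Galois extensions of $\Q$ containing $k$. They all have root discriminant $\sqrt{md}=\rd(k)$. So they are unramified over $k$ and lie in its class field tower.

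Let $u\ge1$ and $\sigma=1+1/u$. Then $\Gamma(\sigma)\le1$ and $\zeta_{K_j}(\sigma)\le\zeta(\sigma)^{2g}\le(1+u)^{2g}$. Lemma \ref{lem:xi} gives $h_{K_j}\le50\,\xi_{K_j}(\sigma)\le100e^{gB}$, where
\[ B=\frac12\Bigl(1+\frac1u\Bigr)\log\frac{md}{4\pi^2}+2\log(1+u). \]
By Lemma \ref{lem:gap}, $\log D_{L_j}=gh_{K_j}\log(md)$ and $p(L_j)\ge(d/4)^g$. Hence
\begin{equation}\label{eq:exp}
\liminf_{j\to\infty}\frac{\log p(L_j)}{\log_2D_{L_j}}\ge\frac{\log(d/4)}B.
\end{equation}
With $u=\log d$, the right side is $2-O_m(\log_2d/\log d)$. This exceeds $2-\varepsilon$ for large $d$, and we discard finitely many $j$.

For the density statement, fix $Y$. Suppose that $D_k$ has seven prime factors up to $Y$ which are congruent to $1$ modulo $4$, and let $m\le Y^7$ be their product. Then $D_k=md$, with $-d$ fundamental and coprime to $m$. So the conclusion holds for all but finitely many such $k$. Since $\sum_{\ell\equiv1\,(4)}1/\ell$ diverges, the upper density of the remaining fields tends to $0$ as $Y\to\infty$.
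\end{proof}

\section{Numerics}

The bound \eqref{eq:exp} is explicit. Take $m=5\cdot13\cdot17\cdot29\cdot37\cdot41\cdot53=2576450045$, for which $\log(m/4\pi^2)<18$. For fixed $u$, the right side of \eqref{eq:exp} increases with $d$. Table \ref{table:1} lists lower bounds $\theta$ for it. For every $d\ge d_0$ coprime to $m$, the class field tower of $\Q(\sqrt{-md})$ contains infinitely many Galois fields with $p(L)>(\log D_L)^\theta$. We have not optimized $m$.

\begin{table}[ht]
\caption{Exponents attained in the class field tower of $\Q(\sqrt{-md})$}\label{table:1}
\begin{tabular}{|c|c|c|}
\hline
$d_0$ & $u$ & $\theta$\\
\hline
$10^{20}$ & $15$ & $1.12$\\
$10^{50}$ & $32$ & $1.50$\\
$10^{100}$ & $61$ & $1.70$\\
$10^{400}$ & $234$ & $1.90$\\
$10^{5000}$ & $2880$ & $1.99$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695.

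\bibitem{Ba} E. Bach, \emph{Explicit bounds for primality testing and related problems}, Math. Comp. \textbf{55} (1990), 355--380.

\bibitem{BS} E. Bach and J. Sorenson, \emph{Explicit bounds for primes in residue classes}, Math. Comp. \textbf{65} (1996), 1717--1735.

\bibitem{BZ} S. Baier and L. Zhao, \emph{Primes in quadratic progressions on average}, Math. Ann. \textbf{338} (2007), 963--982.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{Note on a result in the additive theory of numbers}, Proc. London Math. Soc. (2) \textbf{43} (1937), 142--151.

\bibitem{DYZZ} Z. Dong, Q. Yang, S. Zhao and G.-L. Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\le1$}, arXiv:2612.28127.

\bibitem{Fi} A. Fiori, \emph{Lower bounds for the least prime in Chebotarev}, Algebra Number Theory \textbf{13} (2019); arXiv:1810.09566.

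\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem{GM} L. Greni\'e and G. Molteni, \emph{Breaking the 4 barrier for the bound of a generating set of the class group}, arXiv:2212.09461.

\bibitem{LMO} J. C. Lagarias, H. L. Montgomery and A. M. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. \textbf{54} (1979), 271--296.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

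\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{Ro} P. Roquette, \emph{On class field towers}, in Algebraic number theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.

\bibitem{Sa} N. T. Sardari, \emph{The least prime ideal in a given ideal class}, arXiv:1802.06193.

\bibitem{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Zi} R. Zimmert, \emph{Ideale kleiner Norm in Idealklassen und eine Regulatorabsch\"atzung}, Invent. Math. \textbf{62} (1981), 367--380.

\end{thebibliography}

\end{document}
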